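\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{openproblem}{Open problem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\Hset}{\mathbb{H}}
\newcommand{\Bset}{\mathbb{B}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Cont}{\mathscr{C}}
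\newcommand{\gap}{\mathcal{E}_{\varepsilon}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[The number of maps in free homotopy decompositions]{Sharp bounds on the number of maps in free homotopy decompositions of critical Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35 (55Q05, 55Q15, 53C23, 20F69)}
\keywords{Free homotopy; gap potential; fractional Sobolev spaces; metric entropy; growth of groups}

\begin{document}

\begin{abstract}
A map from a closed $m$--dimensional manifold to a closed manifold $\N$ whose critical Sobolev energy, or merely whose gap potential, is at most $\lambda$ is known to have a free homotopy decomposition into $O(\lambda)$ maps taken from a finite set, with a double exponential bound on the cardinality of this set. This bound is reduced to $\exp (C\lambda^{1-1/m})$, and the $i$th map of the decomposition is shown to belong to the set that corresponds to $\lambda/i$. On the sphere, when the length of the decomposition is not restricted, $\exp(C\lambda^{1/m})$ maps are enough; more precisely, their number is bounded by a power of the growth function of $\pi_1(\N)$ at $C\lambda^{1/m}$. Both exponents are optimal in these statements, in every dimension $m\ge 2$.
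\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Estimates on homotopy invariants}
Let $\M$ and $\N$ be connected closed Riemannian manifolds and let $m=\dim\M$. The \emph{gap potential} of a continuous map $f\in\Cont(\M,\N)$ at the threshold $\varepsilon>0$ is
\[
 \gap(f)=\iint\limits_{\substack{(x,y)\in\M\times\M\\ d_\N(f(x),f(y))>\varepsilon}}\frac{\diff x\diff y}{d_\M(x,y)^{2m}}\,.
\]
It is dominated by each of the critical Sobolev energies. This is immediate for the Gagliardo energy of $W^{s,p}$ with $sp=m$, and when $m\ge2$ one also has \cite{Nguyen2006}
\begin{equation}\label{eq_gap_sobolev}
 \gap(f)\le \frac{C}{\varepsilon^{m}}\int_\M\abs{Df}^m .
\end{equation}
(If $M$ denotes the maximal function of $\abs{Df}$, then $d_\N(f(x),f(y))\le C\,d_\M(x,y)(M(x)+M(y))$, and hence $\gap(f)\le C\int_\M (M/\varepsilon)^m$.)

\textsc{Bourgain}, \textsc{Brezis}, \textsc{Mironescu} and \textsc{Nguyen} \cite{BBM,BBN} showed that these quantities bound linearly the degree of a map from $\Sset^m$ to itself. For Sobolev energies of sufficiently high order $s \le 1$, polynomial bounds have been obtained for the Hopf invariant \cite{Riviere,SVS} and for the rational homotopy invariants of simply connected targets \cite{HR,PS}. For such targets, the number of homotopy classes that contain an $L$--Lipschitz map is also bounded by a polynomial in $L$ \cite{Gromov,MW}.

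\subsection{Estimates on free homotopy decompositions}
When $\pi_1(\N)$ is infinite, a set of maps of bounded critical energy can meet infinitely many homotopy classes, since two bubbles can be joined along any path of $\N$ at almost no cost. The following notion \cite[definitions 1.1 and 7.1]{VS} disregards these paths.

\begin{definition}[Free homotopy decomposition]
A map $f\in\Cont(\M,\N)$ has a \emph{free homotopy decomposition into} $f_1,\dotsc,f_k\in\Cont(\Sset^m,\N)$ \emph{upon} $f_0\in\Cont(\M,\N)$ if a map homotopic to $f$ can be obtained as follows: deform $f_0$ so that it is constant on a ball, choose disjoint closed balls $D_1,\dotsc,D_k$ in this ball, and modify the map inside each $D_i$ so that it is freely homotopic to $f_i$ on $D_i/\partial D_i\simeq\Sset^m$. When $\M=\Sset^m$ and $f_0$ is constant, $f_0$ is not mentioned. A set $\mathscr{G}\subset\Cont(\Sset^m,\N)$ \emph{generates} a set $\F\subset\Cont(\Sset^m,\N)$ if every element of $\F$ has a free homotopy decomposition into elements of $\mathscr{G}$.
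\end{definition}

We allow both orientations in the identification $D_i/\partial D_i\simeq\Sset^m$; prescribing one of them would at most double the cardinalities below.

Following compactness results for particular Sobolev energies \cite{Kuwert,DK,Muller}, \textsc{Van Schaftingen} \cite[theorems 1.3 and 7.5]{VS} proved that, for $\varepsilon$ small, every map such that $\gap(f)\le\lambda$ has a free homotopy decomposition into $k\le C\lambda$ elements of a finite set $\F^\lambda$ upon an element of a finite set $\F_0^\lambda$. On the sphere his argument gives
\begin{equation}\label{eq_double_exp}
 \#\F^\lambda\le\exp\bigl(C\sinh(C'\lambda)\bigr),
\end{equation}
and he asked for a better explicit bound. In the related problem of singular extension, a double exponential has since been replaced by a single exponential by \textsc{Bulanyi} and \textsc{Van Schaftingen} \cite{BVS}.

Our main result shows that the cardinality is \emph{subexponential} for every target. We denote by $\gamma(R)$ the number of elements of $\pi_1(\N)$ of word length at most $R$, with respect to a fixed finite generating set.

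\begin{theorem}[Free homotopy decompositions into few maps]\label{thm_main}
Let $m\ge2$. There exist $\varepsilon_0>0$, $C>0$ and nondecreasing families of finite sets $\F^\mu\subset\Cont(\Sset^m,\N)$ and $\F_0^\mu\subset\Cont(\M,\N)$, indexed by $\mu>0$, with the following properties.
\begin{enumerate}[(i)]
\item If $0<\varepsilon\le\varepsilon_0$ and $\lambda>0$, every $f\in\Cont(\M,\N)$ such that $\gap(f)\le\lambda$ has a free homotopy decomposition into $f_1,\dotsc,f_k$ upon $f_0$ with
\[
 k\le C\lambda,\qquad f_0\in\F_0^\lambda,\qquad f_i\in\F^{\lambda/i}\subseteq\F^\lambda\quad\text{for }1\le i\le k.
\]
When $\M=\Sset^m$, the map $f_0$ can be taken constant.
\item For every $\mu>0$,
\[
 \#\F^\mu+\#\F_0^\mu\le\exp\bigl(C\mu^{1-\frac1m}\bigr).
\]
\item For every $\mu>0$, the set $\F^\mu$ is generated by a set of at most $C\gamma(C\mu^{1/m})^{\kappa}$ maps, where $\kappa$ depends only on $m$.
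\end{enumerate}
\end{theorem}

Assertions (i) and (ii) replace \eqref{eq_double_exp} by $\exp(C\lambda^{1-1/m})$, under the same assumption and with the same bound on $k$. Since $\gamma$ grows at most exponentially, (iii) shows that for $\lambda \ge 1$ the maps on the sphere with $\gap(f)\le\lambda$ are generated by $\exp(C\lambda^{1/m})$ maps. When $m=1$, a set independent of $\lambda$ is enough (remark~\ref{rem_one}).

The condition $f_i\in\F^{\lambda/i}$ limits the number of lists $(f_0,\dotsc,f_k)$. It makes \cite[theorem 1.4]{VS} quantitative in the following case.

\begin{corollary}[Number of homotopy classes]\label{cor_classes}
If $m\ge2$, if the action of $\pi_1(\N)$ on $\pi_m(\N)$ factors through a finite group, and if $0<\varepsilon\le\varepsilon_0$ and $\lambda\ge1$, then the maps $f \in \Cont(\M,\N)$ with $\gap(f)\le\lambda$ lie in at most $e^{C\lambda}$ homotopy classes.
\end{corollary}

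\subsection{Optimality of the estimates}
None of the powers $1$, $1-1/m$ and $1/m$ in theorem~\ref{thm_main} can be lowered, even on the sphere.

\begin{theorem}[Optimality of the exponents]\label{thm_sharp}
For every $m\ge2$ there is a closed manifold $\N$ such that, for every $\varepsilon>0$, the following assertions hold for some $c>0$ and all large $\lambda$.
\begin{enumerate}[(a)]
\item Let $\M=\Sset^{m-1}\times\Sset^1$. If every map with $\gap(f)\le\lambda$ has a free homotopy decomposition upon an element of a set $\F_0$, then $\#\F_0\ge\exp(c\lambda^{1-1/m})$.
\item Let $\M=\Sset^m$. If a finite set $\F$ generates the maps with $\gap(f)\le\lambda$, then $\#\F\ge\exp(c\lambda^{1/m})$, and one of these maps has no decomposition into fewer than $c\lambda$ elements of $\F$.
\item Let $\M=\Sset^m$. If a nondecreasing family $(\F^\mu)_{\mu>0}$ satisfies assertions \textup{(i)} and \textup{(iii)} of theorem~\ref{thm_main} for this $\varepsilon$, with $f_0$ constant, then $\#\F^\lambda\ge\exp(c\lambda^{1-1/m})$. Here $c$ and the lower bound on $\lambda$ also depend on the constants in \textup{(iii)}.
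\end{enumerate}
\end{theorem}

By (a), $\exp(C\lambda^{1-1/m})$ is the optimal bound on the total cardinality in \cite[theorem 7.5]{VS}. By (b), $\exp(C\lambda^{1/m})$ is the optimal bound on the number of generators on the sphere. One question is left open: on $\Sset^m$ with $m\ge3$, if only the conditions $f_i \in \F^\lambda$ and $k\le C\lambda$ are retained, our results place the best exponent between $1/m$ and $1-1/m$ without determining it. The two values agree when $m=2$.

The dependence on the fundamental group in (iii) is also the right one.

\begin{theorem}[Lower bound by the growth of the fundamental group]\label{thm_group}
Let $m\ge3$ and let $\Gamma$ be a finitely presented group. There is a closed manifold $\N$ with $\pi_1(\N)\simeq\Gamma$ such that, for every $\varepsilon>0$, some $c>0$ and all large $\lambda$, every set generating $\{f\in\Cont(\Sset^m,\N) : \gap(f)\le\lambda\}$ has at least $\gamma(c\lambda^{1/m})$ elements.
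\end{theorem}

In view of Gromov's theorem on groups of polynomial growth \cite{GromovGrowth}, when $m\ge3$ the number of generators is thus polynomially bounded for every target with fundamental group $\Gamma$ if and only if $\Gamma$ is virtually nilpotent.

\medskip

The proof of theorem~\ref{thm_main} starts, as in \cite{BBM,BBN,VS}, from an extension by averaging that stays close to $\N$ outside $O(\lambda)$ hyperbolic balls. Instead of merging these balls, we separate them by hyperplanes for as long as possible (section~\ref{sec_size}). The main step is in section~\ref{sec_count}. We cut the domain repeatedly into boxes, and we replace the map in each box by a filling chosen in advance from an approximation of its boundary values. The resulting bubbles are determined by data on sets of dimension $m-1$, and the exponent $1-1/m$ comes from the metric entropy of these data. The exponent $1/m$ comes from their diameter in the universal covering of $\N$ (section~\ref{sec_growth}). The examples are constructed in section~\ref{sec_sharp}.

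Constants $C$ and $c$ are positive and depend only on $\M$ and $\N$, unless otherwise stated. We write $\abs{Du(z)}$ for the pointwise Lipschitz constant $\limsup_{z'\to z}d(u(z'),u(z))/d(z',z)$, and bounds on it are meant to hold at every point.

\section{Free homotopy decomposition}

If two maps $f,g\in\Cont(\M,\N)$ agree outside the interior of an embedded closed $m$--ball $D$, their \emph{difference map} is the map on $D\cup_{\partial D}D\simeq\Sset^m$ equal to $f$ on one copy of $D$ and to $g$ on the other. We will use the following standard facts; see \cite[\S\S 2.1 and 7.1]{VS} and \cite[\S\S 4.1 and 4.A]{Hatcher}.

\begin{lemma}[Operations on decompositions]\label{lem_operations}\leavevmode
\begin{enumerate}[(a)]
\item If $f$ and $g$ agree outside the interior of an embedded closed ball, then $f$ decomposes upon $g$ into their difference map.
\item If $f$ decomposes into $f_1,\dotsc,f_k$ upon $g$, and $g$ decomposes into $g_1,\dotsc,g_l$ upon $g_0$, then $f$ decomposes into $f_1,\dotsc,f_k,g_1,\dotsc,g_l$ upon $g_0$.
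\item In a decomposition into $f_1,\dotsc,f_k$, the maps can be reordered. If $f_1$ decomposes into $g_1,\dotsc,g_l$ upon $g_0$, then $f_1$ can be replaced by $g_0,\dotsc,g_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The insertion of $\alpha\in\pi_m(\N,g(x))$ into $g$ at $x\in\M$ is the composition of a pinch map $\M\to\M\vee\Sset^m$ with $g\vee\alpha$. By the homotopy extension property, its class is unchanged when $x$ moves along a path or $g$ moves along a homotopy, provided $\alpha$ is transported along the resulting path in $\N$. This transport preserves the free homotopy class of $\alpha$. Since $\M$ is connected, $f$ decomposes into $f_1,\dotsc,f_k$ upon $f_0$ if and only if it can be obtained from $f_0$ by homotopies and by inserting, at any points and in any order, classes freely homotopic to $f_1,\dotsc,f_k$ up to orientation. This proves (b) and (c). For (a), if $x \in \partial D$, the group $\pi_m(\N,g(x))$ acts transitively by insertion on the homotopy classes relative to $\partial D$ of extensions of $g\vert_{\partial D}$ to $D$, and the difference map represents the element that takes $g\vert_D$ to $f\vert_D$.
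\end{proof}

\section{Decomposition into maps of controlled size}\label{sec_size}

In this section $m\ge1$. Since $\gap$ is invariant under scaling of $\M$, we assume that $\diam\M=1$.

\begin{definition}[Size of a map]
Let $\X$ be either $\M$ or $\Sset^m$. A map $g:\X\to\N$ has \emph{size at most} $\nu$ if there is a $1$--Lipschitz function $\tau:\X\to(0,1]$ such that $\abs{Dg}\le1/\tau$ and $\int_\X\tau^{-m}\le\nu$.
\end{definition}

In particular, $\nu$ is at least the volume of $\X$.

\begin{proposition}[Decomposition into maps of controlled size]\label{prop_size}
There exist $\varepsilon_0,\lambda_0>0$ such that the following holds whenever $0<\varepsilon\le\varepsilon_0$ and $\gap(f)\le\lambda$. If $\lambda<\lambda_0$, then $f$ is homotopic to a constant. If $\lambda\ge\lambda_0$, then $f$ has a free homotopy decomposition into $g_1,\dotsc,g_q$ upon $g_0$, where $g_i$ has size at most $\nu_i$ and $\nu_0+\dotsb+\nu_q\le C\lambda$.
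\end{proposition}

\subsection{Extension}
We call \emph{cell} a closed ball of the Riemannian product $\M\times[0,1]$ with centre $(a,s)$, $s>0$, and radius at most $s/2$. Cells are compact and connected. The next lemma is a variant of \cite[propositions 4.1 and 7.7]{VS}.

\begin{lemma}[Extension outside few cells]\label{lem_extension}
If $\varepsilon_0$ is small enough, $0<\varepsilon\le\varepsilon_0$ and $\gap(f)\le\lambda$, there exist a union $B$ of at most $C\lambda$ cells and a continuous map $G:(\M\times[0,1])\setminus B\to\N$ such that $G(\cdot,0)=f$ and $\abs{DG(x,t)}\le C/t$ for $t>0$. If $B$ is empty, then $G(\cdot,1)$ is constant.
\end{lemma}

\begin{proof}
We embed $\N$ isometrically into a Euclidean space. We choose $\delta>0$ such that the closed $\delta$--neighbourhood of $\N$ has a Lipschitz retraction $\Pi$ onto $\N$, and we take $\varepsilon_0=\delta/4$. With $\varphi(r)=\min(1,(2-r)_+)$, we set $U(x,0)=f(x)$ and
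\[
 U(x,t)=\int_\M\varphi\bigl(d_\M(x,y)/t\bigr)f(y)\diff y\Big/\int_\M\varphi\bigl(d_\M(x,y)/t\bigr)\diff y\qquad\text{for }0<t\le1.
\]
The map $U$ is continuous and $U(\cdot,1)$ is constant. The denominator is at least $ct^m$, and the weight vanishes when $d_\M(x,y)\ge2t$. Hence $\abs{DU(x,t)}\le C/t$ and
\[
 \abs{U(x,t)-f(x)}\le\varepsilon+Ct^me(x),\qquad\text{where}\quad e(x)=\int_{d_\N(f(x),f(y))>\varepsilon}\frac{\diff y}{d_\M(x,y)^{2m}}.
\]
On the set $A=\{\dist(U,\N)\ge\delta/2\}$ we have thus $t^me(x)\ge c$, so that
\[
 \int_A\frac{\diff x\diff t}{t^{m+1}}\le C\int_\M e\le C\lambda.
\]
By the bound on $DU$, there is a constant $\theta\in(0,1/10)$ such that, if $\dist(U(a,s),\N)\ge\delta$, the ball of centre $(a,s)$ and radius $\theta s$ lies in $A$. Such a ball has measure at least $c$ for $t^{-m-1}\diff x\diff t$. Vitali's covering lemma gives disjoint balls of this form, hence at most $C\lambda$ of them, whose closed fivefold enlargements cover $\{\dist(U,\N)\ge\delta\}$. We take these enlargements as the cells, and $G=\Pi\circ U$.
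\end{proof}

\subsection{Cutting along hyperplanes}
A family of balls that no hyperplane separates cannot be spread out. In the Euclidean plane this idea goes back to \cite{GG}. We use it through the following estimate of Crofton type. Let $\rho_x$ be positive functions on a set $W$, indexed by $x$ in $\Sset^m$ or in a ball of $\Rset^m$. If for some $s>0$ and some point $a$ one has $\diam\rho_x(W)\le Cs$ and $\rho_x\ge c(s+\abs{x-a})$ on $W$ for all $x$, then
\begin{equation}\label{eq_crofton}
 \int\int_{\rho_x(W)}\frac{\diff r}{r^{m+1}}\diff x\le C'\int\frac{s\diff x}{(s+\abs{x-a})^{m+1}}\le C''.
\end{equation}

Let $\overline{\Hset}{}^{m+1}=\Hset^{m+1}\cup\Sset^m$ be the compactified hyperbolic space. The nearest point retraction onto a closed half-space bounded by a totally geodesic hyperplane $\Sigma$ is $1$--Lipschitz. It extends continuously to $\overline{\Hset}{}^{m+1}$, and maps the closed cap of $\Sset^m$ on the other side of $\Sigma$ homeomorphically onto $\overline\Sigma$, keeping the boundary fixed.

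\begin{lemma}[Decomposition on the hyperbolic space]\label{lem_hyperbolic}
Let $B\subset\Hset^{m+1}$ be a union of $q\ge1$ connected compact sets of diameter at most $K$. Let $G:\overline{\Hset}{}^{m+1}\setminus B\to\N$ be continuous, with $\abs{DG}\le K$ on $\Hset^{m+1}\setminus B$ for the hyperbolic metric. Then $G\vert_{\Sset^m}$ has a free homotopy decomposition into maps whose sizes add up to at most $Cq$, where $C$ depends only on $m$ and $K$.
\end{lemma}

\begin{proof}
Suppose that a hyperplane disjoint from $B$ has points of $B$ on both sides, and let $R_\pm$ be the retractions onto the two half-spaces. The maps $G\circ R_\pm$ satisfy the assumptions with the same $K$ and with $q_\pm\ge1$ sets, where $q_++q_-=q$. On $\Sset^m$, the maps $G$ and $G\circ R_-$ agree outside a cap, and their difference map is $G\circ R_+\vert_{\Sset^m}$ up to a homeomorphism. By lemma~\ref{lem_operations} and by induction on $q$, we can assume that there is no such hyperplane.

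We use the Poincar\'e ball model, with $0\in B$. For $x\in\Sset^m$ we set, with Euclidean distances,
\[
 \tau(x)=\tfrac12\dist(x,B)\qquad\text{and}\qquad\rho_x(z)=\min\bigl(1,\abs{z-x}/\abs{z+x}\bigr).
\]
The functions $\rho_x$ are uniformly Lipschitz on the unit ball and satisfy $\abs{z-x}/2\le\rho_x(z)\le\abs{z-x}$. A set of hyperbolic diameter at most $K$ containing the point $(1-s)a$, with $a\in\Sset^m$ and $0<s\le 1$, has Euclidean diameter at most $Cs$ and lies at distance at least $cs$ from $\Sset^m$. Hence \eqref{eq_crofton} applies to each of the $q$ sets.

For $0<r<1$, the set $\{\rho_x=r\}$ lies on a sphere orthogonal to $\Sset^m$, and is thus a hyperplane. If $2\tau(x)<r<1$, it separates $0$ from a point of $B$ nearest to $x$, and therefore meets $B$. It follows that
\[
 \tau(x)^{-m}\le C\Bigl(1+\int_{\rho_x(B)}\frac{\diff r}{r^{m+1}}\Bigr)\qquad\text{and}\qquad\int_{\Sset^m}\tau^{-m}\le Cq.
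\]
The segment from $x$ to $(1-\tau(x))x$ avoids $B$. The map $g(x)=G((1-\tau(x))x)$ is thus homotopic to $G\vert_{\Sset^m}$, and $\abs{Dg}\le C/\tau$. Dividing $\tau$ by a constant, we see that $g$ has size at most $Cq$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop_size}]
Let $B$ and $G$ be given by lemma~\ref{lem_extension}. If $\lambda$ is small enough, there is no cell and $G$ is a homotopy from $f$ to a constant. This determines $\lambda_0$, and we now assume that $\lambda\ge\lambda_0$.

We fix finitely many smooth embeddings $\psi:\overline{\Bset}{}^m_2\to\M$ of the closed ball of radius $2$ such that the sets $\psi(\Bset^m_1)$ cover $\M$. For each $\psi$, we identify $\psi(\overline{\Bset}{}^m_2)\times[0,1]$ with a subset of the closed half-space model of $\Hset^{m+1}$. For $\xi\in\Bset^m_1$ and $0<r<1$, we set $\rho_\xi(y,t)=\abs{(y-\xi,t)}$. The half-ball $\{\rho_\xi\le r\}$ is the closure of a hyperbolic half-space, and its boundary in $\M\times[0,1]$ is the dome $\{\rho_\xi=r\}$.

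We treat the charts one after the other. In a given chart, suppose that some half-ball meets one of the remaining cells while its dome meets none. Each remaining cell then lies either inside or outside the half-ball. Inside the half-ball we replace $G$ by its composition with the hyperbolic retraction onto the dome, and we discard the cells that lie there. As in the previous proof, the old map $G(\cdot,0)$ decomposes upon the new one into the boundary value of $G\circ R$, where $G$ is the old map and $R$ is the retraction onto the half-ball. We repeat this operation as long as possible; it stops because each step discards a cell.

These operations preserve the bound on $\abs{DG}$ for the hyperbolic metric of the current chart. Since the number of charts is fixed, $\abs{DG}\le C/t$ throughout the process. Lemma~\ref{lem_hyperbolic} applies therefore to every map $G\circ R$, with a uniform $K$ and with $q$ equal to the number of cells discarded at that step. Hence $f$ decomposes upon the final map $G(\cdot,0)$ into maps whose sizes add up to at most $C\lambda$.

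Let $B'\subseteq B$ be the union of the cells that remain at the end. In every chart, if a half-ball meets $B'$, then its dome meets $B$. We set
\[
 \tau(x)=\tfrac12\min\bigl(1,\dist((x,0),B')\bigr)\qquad\text{and}\qquad g_0(x)=G(x,\tau(x)).
\]
The map $g_0$ is homotopic to $G(\cdot,0)$, and $\abs{Dg_0}\le C/\tau$. If $C_0$ is large enough, $\xi\in\Bset^m_1$ and $C_0\tau(\psi(\xi))<r<1$, then $\{\rho_\xi\le r\}$ meets $B'$, and thus $\{\rho_\xi=r\}$ meets $B$. Writing $B_\psi$ for the part of $B$ that lies over the chart, we obtain
\[
 \tau(\psi(\xi))^{-m}\le C\Bigl(1+\int_{\rho_\xi(B_\psi)}\frac{\diff r}{r^{m+1}}\Bigr).
\]
The part over the chart of a cell of centre $(a,s)$ has diameter at most $Cs$ and lies at height at least $s/2$, so that \eqref{eq_crofton} applies to it. We conclude that $\int_\M\tau^{-m}\le C(1+\lambda)\le C'\lambda$.
\end{proof}

\begin{remark}\label{rem_one}
When $m=1$, a loop of size at most $\nu$ has length at most $\nu$, and is freely homotopic to a product of at most $C\nu$ generators of $\pi_1(\N)$ or their inverses. Hence a loop with $\gap(f)\le\lambda$ decomposes into at most $C\lambda$ elements of a finite set that does not depend on $\lambda$.
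\end{remark}

\section{Estimates on the number of maps}\label{sec_count}

From now on $m\ge2$. We set $I=[0,1]^m$ and we fix $\eta\in(0,1)$ such that $10\eta$ is smaller than the injectivity radius of $\N$. We will use twice the inequality
\begin{equation}\label{eq_sum}
 \sum_{i\ge0}\min\bigl(2^{i(m-1)},2^{-i}A\bigr)\le CA^{1-\frac1m}\qquad\text{for }A\ge1.
\end{equation}

\subsection{Subdivision of a cube}
A \emph{box} $Q$ is a product of $m$ compact intervals, and $\ell(Q)$ is the length of its longest side. A \emph{subdivision} is a finite binary tree of boxes with root $I$, in which the two children of a box are obtained by cutting it perpendicularly to a longest side, in the middle third of this side. The next estimate is in the spirit of the weak-type bounds for dyadic trees in \cite{CDPX}.

\begin{lemma}[Subdivision with controlled boundaries]\label{lem_subdivision}
Let $\tau:I\to(0,1]$ be $1$--Lipschitz, with $\int_I\tau^{-m}+\int_{\partial I}\tau^{-m}\le\nu$. There is a subdivision with at most $C\nu$ boxes such that $\diam Q\le\eta\min_Q\tau$ for every leaf $Q$, and such that for every $\mu>0$,
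\begin{equation}\label{eq_weak}
 \#\Bigl\{Q : \ell(Q)\int_{\partial Q}\tau^{-m}>\mu\Bigr\}\le\frac{C\nu}{\mu}.
\end{equation}
\end{lemma}

\begin{proof}
We call $\int_E\tau^{-m}$ the mass of a set $E\subseteq I$. We first construct an infinite tree. In each box $Q$ we select a longest side, and we cut $Q$ along the admissible section $H_Q$ perpendicular to this side that minimizes $\int_{H_Q}\tau^{-m}$. By induction, all the sides of a box $Q$ have length at least $\ell(Q)/3$. After $m$ generations, $\ell$ has been multiplied by at most $2/3$. In particular, for every $r>0$, the boxes with $r/2<\ell(Q)\le r$ have bounded overlap.

A \emph{wall} $H$ is either a section $H_Q$, for which we set $\ell_H=\ell(Q)$, or a face of $I$, for which we set $\ell_H=1$. Let $a(H)=\ell_H\int_H\tau^{-m}$. We claim that for every $\mu>0$,
\begin{equation}\label{eq_walls}
 \#\{H : a(H)>\mu\}\le C\nu/\mu.
\end{equation}
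The $2m$ faces of $I$ are counted only when $\mu<\nu$. If $a(H_Q)>\mu$, we divide $Q$ into nine equal slabs parallel to $H_Q$. By the minimality of $H_Q$, the fourth and the sixth slabs have mass larger than $\mu/9$. Since $(2/3)^6<1/9$, no descendant of $Q$ after $6m$ generations meets both slabs. Two distinct such descendants have thus mass larger than $\mu'=2^{-6m}\mu/9$. Their last common ancestor is a box, at most $6m$ generations below $Q$, both of whose children have mass larger than $\mu'$. Now the boxes of mass larger than $\mu'$ form a finite tree whose leaves have disjoint interiors. This tree has at most $\nu/\mu'$ leaves, and therefore at most $\nu/\mu'$ vertices with two children. Each of these vertices is obtained from at most $6m+1$ boxes $Q$, and \eqref{eq_walls} follows.

Every face $S$ of a box $Q$ lies in a wall $H$ with $\ell_H\ge\ell(Q)$. Let us fix $H$ and count the boxes $Q$ with $\ell(Q)\le\ell_H$ that have a face $S\subseteq H$ such that $\ell(Q)\int_S\tau^{-m}>\mu$. There is none if $a(H)\le\mu$. Otherwise we consider those for which $2^{-i-1}<\ell(Q)/\ell_H\le2^{-i}$. Their faces have bounded overlap. Comparing first the areas and then the integrals of $\tau^{-m}$ with those of $H$, we find that there are at most $C\min(2^{i(m-1)},2^{-i}a(H)/\mu)$ of them. We sum over $i$ by \eqref{eq_sum} and over $H$ by \eqref{eq_walls}. The number of boxes with $\ell(Q)\int_{\partial Q}\tau^{-m}>2m\mu$ is at most
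\[
 C\sum_{a(H)>\mu}\Bigl(\frac{a(H)}\mu\Bigr)^{1-\frac1m}\le C'\sum_{n\ge0}\frac{\nu}{2^n\mu}\,2^{(n+1)(1-\frac1m)}\le\frac{C''\nu}{\mu},
\]
which proves \eqref{eq_weak} for the infinite tree.

We stop each branch at the first box such that $\diam Q\le\eta\min_Q\tau$. The resulting tree is finite since $\min_I\tau>0$. The parent of a leaf $Q$ does not satisfy the stopping condition. As $\tau$ is $1$--Lipschitz, this implies that $\tau\le C\ell(Q)$ on $Q$, so that $Q$ has mass at least $c$. There are thus at most $C\nu$ leaves, and at most twice as many boxes.
\end{proof}

\subsection{Boundary data and their fillings}
If $v$ is a Lipschitz map from an $(m-1)$--dimensional cube $S$ of side $\ell$ to a Riemannian manifold, Morrey's inequality, applied to the distance from $v$ to a point, gives
\begin{equation}\label{eq_morrey}
 \diam v(S)\le C\Bigl(\ell\int_S\abs{Dv}^m\Bigr)^{\frac1m}.
\end{equation}
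For $j\in\Nset=\{0,1,\dotsc\}$, let $\mathscr{A}_j$ be the set of Lipschitz maps $v:\partial I\to\N$ that extend continuously to $I$ and satisfy $\int_{\partial I}\abs{Dv}^m\le2^j$. The next lemma is a form of the entropy estimate of \textsc{Birman} and \textsc{Solomjak} \cite{BS}, whose argument we recall.

\begin{lemma}[Entropy of the boundary data]\label{lem_entropy}
There is a set $\mathscr{V}_j\subseteq\mathscr{A}_j$ with $\#\mathscr{V}_j\le\exp(C2^{j(1-1/m)})$ such that every element of $\mathscr{A}_j$ is at uniform distance at most $\eta$ from an element of $\mathscr{V}_j$.
\end{lemma}

\begin{proof}
Given $v\in\mathscr{A}_j$, we subdivide the faces of $I$ dyadically, a cube $S$ being subdivided whenever $\diam v(S)>\eta/4$. By \eqref{eq_morrey}, at most $C\min(2^{i(m-1)},2^{j-i})$ cubes of side $2^{-i}$ are subdivided. By \eqref{eq_sum}, there are at most $n=C2^{j(1-1/m)}$ cubes altogether. For each final cube we record a point of a fixed finite $\eta/4$--net of $\N$ that lies within $\eta/4$ of the value of $v$ at the centre. The partition is described by one bit for each cube, so that the partition and the recorded points take at most $e^{Cn}$ values. Two maps with the same partition and the same recorded points are at distance at most $\eta$. We select one map for each value that occurs.
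\end{proof}

An element $v$ of the disjoint union of the sets $\mathscr{V}_j$ is called a \emph{label}, and the corresponding $j$ is its \emph{level}. For each label $v$ we fix a continuous extension $\bar v:I\to\N$. Any choice will do in this section; a particular one will be made in section~\ref{sec_growth}.

If $\sigma:\partial I\to\N$ is continuous and lies within $4\eta$ of a label $v$, we define its \emph{filling} $\Phi_v(\sigma):I\to\N$ as follows. On the concentric cube of side $1/2$, which we call the \emph{core}, it is the rescaled map $\bar v$. On the radial segments between the core and $\partial I$, it follows the minimizing geodesics from $v$ to $\sigma$. The map $\Phi_v(\sigma)$ extends $\sigma$ and depends continuously on $\sigma$.

\begin{proposition}[Decomposition of a map of controlled size]\label{prop_boxes}
Let $\X$ be $\M$ or $\Sset^m$. There are sets $\mathscr{D}_j(\X)\subset\Cont(\Sset^m,\N)$ and $\mathscr{R}_j(\X)\subset\Cont(\X,\N)$, for $j\in\Nset$, each with at most $\exp(C2^{j(1-1/m)})$ elements, that have the following property. Every map $g:\X\to\N$ of size at most $\nu$ has a free homotopy decomposition into maps $f_i\in\mathscr{D}_{j_i}(\X)$, $1\le i\le k$, upon a map $f_0\in\mathscr{R}_{j_0}(\X)$, with
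\begin{equation}\label{eq_levels}
 \#\bigl\{i\in\{0,\dotsc,k\} : j_i\ge j\bigr\}\le C2^{-j}\nu\qquad\text{for every }j\in\Nset.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to cubes.}
We fix a smooth triangulation of $\X$ and bi-Lipschitz parametrizations $\chi_1,\dotsc,\chi_J:I\to\X$ of its $m$--simplices. We embed $\X$ into a Euclidean space and, for $\xi$ in a small ball centred at $0$, we let $\phi_\xi(x)$ be the point of $\X$ nearest to $x+\xi$. The maps $\phi_\xi:\X \to \X$ are uniformly Lipschitz and homotopic to the identity. For each $x$, the image of the Lebesgue measure under $\xi\mapsto\phi_\xi(x)$ is at most $C$ times the measure of $\X$.

Let $\tau$ be associated to $g$ by the definition of the size. By averaging, we find $\xi$ such that
\[
 \sum_{l=1}^J\Bigl(\int_I(\tau\circ\phi_\xi\circ\chi_l)^{-m}+\int_{\partial I}(\tau\circ\phi_\xi\circ\chi_l)^{-m}\Bigr)\le C\nu.
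\]
We set $u_l=g\circ\phi_\xi\circ\chi_l$ and $\tau_l=c\,\tau\circ\phi_\xi\circ\chi_l$, with $c \le 1$ so small that $\tau_l$ is $1$--Lipschitz and $\abs{Du_l}\le1/\tau_l$. We apply lemma~\ref{lem_subdivision} to each $\tau_l$, and we omit the index $l$ in what follows.

\emph{Step 2: the decomposition.}
For a box $Q$ of the subdivision, let $A_Q:I\to Q$ be the affine bijection given by an increasing function of each coordinate, and let $\sigma_Q=u\circ A_Q\vert_{\partial I}$. This map extends to $I$, and
\[
 \int_{\partial I}\abs{D\sigma_Q}^m\le C\ell(Q)\int_{\partial Q}\tau^{-m}.
\]
The \emph{level} of $Q$ is the least $j$ such that $\sigma_Q\in\mathscr{A}_j$. At most $C2^{-j}\nu$ boxes have level at least $j$; this follows from \eqref{eq_weak} when $j\ge1$ and from the bound on the number of boxes when $j=0$. We give $Q$ a label $v$ of its level that lies within $\eta$ of $\sigma_Q$, and we set $u_Q=\Phi_v(\sigma_Q)\circ A_Q^{-1}$. Thus $u_Q=u$ on $\partial Q$.

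We now modify $g\circ\phi_\xi$ one box at a time. We first replace $u$ by $u_Q$ on each leaf $Q$. We then go up the trees: once the map equals $u_{Q'}$ and $u_{Q''}$ on the children $Q'$ and $Q''$ of a box $Q$, we replace it by $u_Q$ on $Q$. Let $f_0$ be the final map. By lemma~\ref{lem_operations}, $g$ decomposes upon $f_0$ into the difference maps of these modifications.

The level of a difference map is defined as the largest level of the one or three boxes involved, and the level of $f_0$ as the largest level of the $J$ roots. Each box is involved in two of these maps, so that the levels satisfy \eqref{eq_levels}. Let $\mathscr{D}_j(\X)$ consist of one difference map of level $j$ from each homotopy class that arises in this way for some $g$. We define $\mathscr{R}_j(\X)$ in the same way from the maps $f_0$ of level $j$.

\emph{Step 3: counting the classes.}
There are at most $\exp(C2^{j(1-1/m)})$ labels of level at most $j$, and each of our maps involves at most $\max(3,J)$ labels. It is therefore enough to show that maps of level $j$ with given labels lie in at most $C2^j$ homotopy classes.

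If two maps $f_0$ have the same $J$ labels, they are within $2\eta$ of each other on the $(m-1)$--skeleton of $\X$. We join these restrictions by minimizing geodesics and take the fillings of the intermediate maps. This gives a homotopy between the two maps $f_0$.

If two leaves have the same label $v$, the corresponding maps $u\circ A_Q$ are within $2\eta$ of each other on $\partial I$. Their images have diameter at most $\eta$, so that they are within $4\eta$ of each other on $I$. Along the geodesic homotopy between them, the boundary values stay within $3\eta$ of $v$ and can be filled by $\Phi_v$. The two difference maps are thus homotopic.

We finally consider a box $Q$ with children $Q'$ and $Q''$, the three labels being $v$, $v'$ and $v''$. Suppose that the cut is $A_Q(\{x_i=s\})$, where $s\in[1/3,2/3]$. Let $h_s:I\to I$ be the homeomorphism that is increasing in $x_i$, preserves the other coordinates, sends $\{x_i=1/2\}$ to $\{x_i=s\}$ and is affine on the two halves of $I$. Let $\sigma$ be the restriction of $u\circ A_Q\circ h_s$ to the union of the boundaries of these halves. Up to rescaling, $\sigma$ equals $\sigma_{Q'}$ and $\sigma_{Q''}$ on the two boundaries, while $\sigma\circ h_s^{-1}=\sigma_Q$ on $\partial I$. When parametrized by $A_Q\circ h_s$, the difference map consists of the following two maps on $I$: the map that fills the two halves by means of $\Phi_{v'}$ and $\Phi_{v''}$, and the map $\Phi_v(\sigma\circ h_s^{-1})\circ h_s$. These two maps are defined, and depend continuously on $(s,\sigma)$, as long as the three boundary maps stay within $4\eta$ of their labels.

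Let $(s_0,\sigma_0)$ and $(s_1,\sigma_1)$ come from two difference maps of level $j$ with the same $i$ and the same three labels, and assume that $\abs{s_0-s_1}\le c2^{-j}$. For $s$ between $s_0$ and $s_1$, the map $h_{s_0}\circ h_s^{-1}$ preserves each face of $I$ and moves points by at most $c2^{-j}$. Since $\sigma_0\circ h_{s_0}^{-1}\vert_{\partial I}\in\mathscr{A}_j$, it follows from \eqref{eq_morrey} that, if $c$ is small enough, $\sigma_0\circ h_s^{-1}$ stays within $2\eta$ of $v$ on $\partial I$. We can thus deform $(s_0,\sigma_0)$ into $(s_1,\sigma_0)$. Next, $\sigma_0$ and $\sigma_1$ are within $2\eta$ of each other, because the labels $v'$ and $v''$ are the same. Along the geodesic homotopy from $(s_1,\sigma_0)$ to $(s_1,\sigma_1)$, the three boundary maps stay therefore within $4\eta$ of their labels. The two difference maps are thus homotopic. As there are $m$ values of $i$ and $[1/3,2/3]$ is covered by $C2^j$ intervals of length $c2^{-j}$, the proof is complete.
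\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of assertions \textup{(i)} and \textup{(ii)} of theorem~\ref{thm_main}]
Let $b:\M \to \N$ be a constant map. For a constant $C_1$ fixed below, we set
\begin{equation}\label{eq_families}
 \F^\mu=\bigcup_{2^j\le C_1\mu}\bigl(\mathscr{D}_j(\M)\cup\mathscr{D}_j(\Sset^m)\cup\mathscr{R}_j(\Sset^m)\bigr),\qquad
 \F_0^\mu=\{b\}\cup\bigcup_{2^j\le C_1\mu}\mathscr{R}_j(\M).
\end{equation}
When $C_1\mu<1$, these two sets have one element in all. When $C_1\mu\ge1$, assertion (ii) follows from proposition~\ref{prop_boxes}.

Assume that $\gap(f)\le\lambda$. If $\lambda<\lambda_0$, we take $k=0$ and $f_0=b$. Otherwise we apply proposition~\ref{prop_size}, and then proposition~\ref{prop_boxes} to each of the maps $g_0,\dotsc,g_q$. By lemma~\ref{lem_operations}, $f$ decomposes into maps $f_1,\dotsc,f_k$ upon a map $f_0$, which belong to the sets appearing in \eqref{eq_families} for some levels $j_1,\dotsc,j_k$ and $j_0$. Adding the inequalities \eqref{eq_levels}, we obtain a constant $C_1$ such that
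\[
 \#\bigl\{i\in\{0,\dotsc,k\} : j_i\ge j\bigr\}\le C_12^{-j}\lambda\qquad\text{for every }j\in\Nset.
\]
In particular $k+1\le C_1\lambda$ and $2^{j_0}\le C_1\lambda$. If we order the maps so that $j_1\ge\dotsb\ge j_k$, then $2^{j_i}\le C_1\lambda/i$, and hence $f_i\in\F^{\lambda/i}$. When $\M=\Sset^m$, we count $f_0$ as one more map of the decomposition before ordering.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor_classes}]
The number of lists $(f_0,\dotsc,f_k)$ allowed by (i) is at most
\[
 (1+C\lambda)\exp\Bigl(C\lambda^{1-\frac1m}+C\sum_{1\le i\le C\lambda}(\lambda/i)^{1-\frac1m}\Bigr)\le e^{C'\lambda}.
\]
For a given list, all the insertions can be made at one point of $\M$. If the action factors through a group of order $p$, there are at most $2p$ choices for each inserted class. A list corresponds thus to at most $(2p)^{C\lambda}$ homotopy classes.
\end{proof}

\section{Estimates by the growth of the fundamental group}\label{sec_growth}

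We will choose the extensions $\bar v$ so that all the maps of $\F^\mu$ factor through one simply connected complex with few cells. We need the following lemma, which is obtained by the method of \textsc{Serre} \cite{Serre}; see \cite[\S 3]{CR} for related bounds.

\begin{lemma}[Generators of homotopy groups]\label{lem_rank}
There is $\kappa_0$, depending only on $m$, such that if $Z$ is a simply connected CW complex with at most $n$ cells, $n\ge2$, then each of the groups $\pi_2(Z),\dotsc,\pi_m(Z)$ is generated by at most $n^{\kappa_0}$ elements.
\end{lemma}

\begin{proof}
For a space $E$, let $b(E)=\sup_p\sum_{i\le m}\dim H_i(E;\mathbb{F}_p)$, where $p$ ranges over the primes. By the Serre spectral sequence, $b(E)\le b(E')\,b(E'')$ for a fibration $E'\to E\to E''$ with simply connected base. The integral homology groups of $K(\Zset,i)$ are finitely generated, so that $b(K(\Zset,i))$ is finite. The fibrations $K(\Zset,i)\to K(\Zset/r,i)\to K(\Zset,i+1)$ show then that $b(K(\pi,i))\le C$ for all cyclic groups $\pi$ and $1\le i\le m$, with $C$ depending only on $m$. By the K\"unneth formula, $b(K(\pi,i))\le(1+Cd)^m$ if $\pi$ is an abelian group with $d$ generators.

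Let $E_1=Z,E_2,\dotsc$ be the Whitehead tower of $Z$, in which $E_i$ is $i$--connected and there are fibrations $K(\pi_i(Z),i-1)\to E_i\to E_{i-1}$. The group $\pi_i(Z)$ is finitely generated, and $\pi_i(Z)\otimes\mathbb{F}_p\simeq H_i(E_{i-1};\mathbb{F}_p)$ by the Hurewicz theorem. Hence $\pi_i(Z)$ is generated by $b(E_{i-1})$ elements, and $b(E_i)\le b(E_{i-1})(1+Cb(E_{i-1}))^m$. Since $b(E_1)\le n$, the conclusion follows by induction.
\end{proof}

\begin{proof}[Proof of assertion \textup{(iii)} of theorem~\ref{thm_main}]
If $\Gamma=\pi_1(\N)$ is finite, then $\pi_m(\N)$ is finitely generated and the assertion is clear. We assume that $\Gamma$ is infinite. Let $p:Y\to\N$ be the universal covering, with the lifted metric and a lifted triangulation, and let $y_0$ be a vertex of $Y$.

Let $\theta:\Sset^m\to\N$ be one of the maps of level at most $j$ constructed in the proof of proposition~\ref{prop_boxes}. Its domain contains a bounded number of disjoint cores. On each core, $\theta$ is a reparametrization of $\bar v$ for a label $v$ of level at most $j$. Let $E_\theta$ be the complement of the interiors of the cores. This connected set is the union of the boundaries of a bounded number of boxes, of the geodesic collars, and possibly of one leaf. By \eqref{eq_morrey}, applied in $Y$, a lift $\tilde\theta:\Sset^m\to Y$ satisfies
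\[
 \diam\tilde\theta(E_\theta)\le C2^{j/m},
\]
whatever the choice of the extensions $\bar v$. The same bound holds for the lifts of the labels of level $j$, which exist since labels are null-homotopic. We can thus fix $\rho_j=C_22^{j/m}$ such that, after a deck transformation, each of these images lies in the ball $B(y_0,\rho_j)$. We also take $C_2$ larger than the diameters of the simplices.

Let $K_j$ and $K_j^*$ be the unions of the closed simplices that meet $B(y_0,\rho_j)$ and $B(y_0,5\rho_j)$ respectively. These complexes are connected, and $K_j\subseteq B(y_0,2\rho_j)$. Since $\Gamma$ is infinite and quasi-isometric to $Y$, the number $n_j$ of simplices of $K_j^*$ satisfies
\[
 c\,2^{j/m}\le n_j\le C\gamma(C2^{j/m}).
\]

We first choose the extensions. We attach at most $n_j$ two-dimensional cells to $K_j$ so as to obtain a simply connected complex. As $Y$ is simply connected, the inclusion of $K_j$ extends to a map from this complex to $Y$. If $m\ge3$, the kernel of the homomorphism induced on $\pi_{m-1}$ is generated by at most $(2n_j)^{\kappa_0}$ elements, by lemma~\ref{lem_rank}, and we attach $m$--cells along these generators. We obtain a complex $Z_j\supseteq K_j$ and a map $q_j:Z_j\to Y$ extending the inclusion, such that every map $\partial I\to K_j$ that is null-homotopic in $Y$ is null-homotopic in $Z_j$. For each label $v$ of level $j$, we choose a lift with values in $K_j$, we extend it to a map $\hat v:I\to Z_j$, and we set $\bar v=p\circ q_j\circ\hat v$.

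We now fix $j$. If $i\le j$ and if $a\in\Gamma$ is such that $aK_i$ meets $B(y_0,\rho_j)$, then $aK_i\subseteq K_j^*$. There are at most $(j+1)n_j\le Cn_j^2$ such pairs $(i,a)$. For each of them we glue a copy of $Z_i$ to $K_j^*$ along $a:K_i\to aK_i$, and we map this copy to $Y$ by $a\circ q_i$. We then attach two-dimensional cells, at most one for each edge, to make the result simply connected. This gives a complex $Z_j^*$ and a map $q_j^*:Z_j^*\to Y$. The number of cells of $Z_j^*$ is at most $C$ times a power of $n_j$ that depends only on $m$.

Let $\theta$ be as above, with a lift such that $\tilde\theta(E_\theta)\subseteq B(y_0,\rho_j)$. On a core whose label $v$ has level $i$, the lift $\tilde\theta$ is a reparametrization of $a\circ q_i\circ\hat v$ for some $a\in\Gamma$. The boundary of the core is mapped into $aK_i\cap B(y_0,\rho_j)$, so that $(i,a)$ is one of the pairs above. We define $\hat\theta:\Sset^m\to Z_j^*$ as $\tilde\theta$ on $E_\theta$ and, on each core, as the reparametrized map $\hat v$ with values in the corresponding copy of $Z_i$. Then $\hat\theta$ is continuous and $\theta=p\circ q_j^*\circ\hat\theta$.

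The images under $p\circ q_j^*$ of generators of $\pi_m(Z_j^*)$ generate therefore all the maps $\theta$ of level at most $j$. By lemma~\ref{lem_rank}, at most $Cn_j^\kappa$ generators are needed. In view of \eqref{eq_families}, we conclude by taking the largest $j$ such that $2^j\le C_1\mu$; if there is none, $\F^\mu$ is empty.
\end{proof}

\section{Lower bounds on the number of maps}\label{sec_sharp}

Our examples are first constructed with a finite connected simplicial complex $P$ as target. Let $\N$ be the double of a smooth regular neighbourhood of $P$ in $\Rset^d$, with $d$ large. There are a Lipschitz map $\iota:P\to\N$, which induces an isomorphism of fundamental groups, and a continuous map $r:\N\to P$ such that $r\circ\iota$ is homotopic to the identity. Composition with $r$ turns a decomposition of $\iota\circ f$ into a decomposition of $f$. Lower bounds for $P$ pass therefore to $\N$, and gap potentials are estimated by \eqref{eq_gap_sobolev}. Since a wedge of complexes retracts onto each of them, the assertions of theorem~\ref{thm_sharp} can be proved with different complexes. In this section the constants may depend on $\varepsilon$, and $L$ is a large integer.

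\subsection{Classes on a hypersurface}\label{sec_hypersurface}
Let $P=\Tset^{m-1}\vee\Sset^{m-1}$. It has a covering $\hat P$ that consists of $\Rset^{m-1}$ with a sphere attached at each point of $\Zset^{m-1}$, and $H_{m-1}(\hat P)$ is the free abelian group on $\Zset^{m-1}$. Given $E\subseteq\{1,\dotsc,L\}^{m-1}$, we map the double of the cube $[0,L+1]^{m-1}$ to $\hat P$ by the inclusion on both copies. On the first copy we then insert, in the ball of radius $1/3$ around each $e\in E$, a translate of a fixed Lipschitz map that covers once the sphere attached at $e$. After rescaling and projecting, we obtain a map $u_E:\Sset^{m-1}\to P$ with Lipschitz constant at most $CL$. It has a lift whose homology class is the indicator function of $E$.

\begin{proof}[Proof of theorem~\ref{thm_sharp} \textup{(a)}]
If $u_E$ and $u_{E'}$ are freely homotopic, lifting the homotopy shows that $E'$ is a translate of $E$. The $2^{L^{m-1}-1}$ sets $E$ that contain $(1,\dotsc,1)$ give thus pairwise nonhomotopic maps. The maps $f_E(x,y)=u_E(x)$ on $\Sset^{m-1}\times\Sset^1$ satisfy $\gap(\iota\circ f_E)\le CL^m$. If $f_E$ decomposes upon $f_0$, the insertions can be made away from $\Sset^{m-1}\times\{1\}$, so that the restriction of $f_0$ to this hypersurface is homotopic to $u_E$. Hence $\#\F_0\ge2^{L^{m-1}-1}$ as soon as $CL^m\le\lambda$.
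\end{proof}

\subsection{Generators when \texorpdfstring{$m\ge3$}{m>=3}}\label{sec_whitehead}
We use Whitehead products to construct maps with a small Lipschitz constant, as in \cite[chapter 7]{Gromov}. Let $P_\Gamma$ be a finite connected complex with fundamental group $\Gamma$, let $P=P_\Gamma\vee\Sset^2\vee\Sset^{m-1}$, and let $\alpha\in\pi_2(P)$ and $\beta\in\pi_{m-1}(P)$ be the classes of the two spheres. The universal covering of $P$ contains spheres $\Sset^2_a$ and $\Sset^{m-1}_a$, for $a\in\Gamma$, that represent $a\alpha$ and $a\beta$. Collapsing everything except $\Sset^2_a$ and $\Sset^{m-1}_b$ gives a homomorphism
\[
 \pi_m(P)\to\pi_m(\Sset^2\vee\Sset^{m-1})\simeq\pi_m(\Sset^2)\oplus\pi_m(\Sset^{m-1})\oplus\Zset,
\]
where the last summand is generated by the Whitehead product of the two inclusions. Let $h_{a,b}$ be the last component, and let
\[
 h=\sum_{a,b\in\Gamma}h_{a,b}\;a^{-1}b:\pi_m(P)\to\Zset[\Gamma].
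\]
By compactness, this sum is finite on each class. The homomorphism $h$ is invariant under the action of $\Gamma$. It is therefore defined on free homotopy classes, and $h(f)=\sum_i\pm h(f_i)$ whenever $f$ decomposes into $f_1,\dotsc,f_k$. Moreover, $h([\alpha,a\beta])=a$ for every $a \in \Gamma$.

\begin{proof}[Proof of theorem~\ref{thm_group}]
If $a$ has word length at most $L$, then $a\beta$ has a based representative with Lipschitz constant at most $CL$. So does $[\alpha,a\beta]$, which is obtained by composition with a fixed map $\Sset^m\to\Sset^2\vee\Sset^{m-1}$. If $CL^m\le\lambda$ and if $\F$ generates the maps with $\gap(f)\le\lambda$, the subgroup spanned by $h(r\circ\F)$ contains $\gamma(L)$ elements of the basis of $\Zset[\Gamma]$. Hence $\#\F\ge\gamma(L)$.
\end{proof}

\subsection{Generators when \texorpdfstring{$m=2$}{m=2}}
In dimension two the classes have to come from the fundamental group itself. We use a finitely presented group with a large third homology group. The first such group is due to \textsc{Stallings} \cite{Stallings}. The mechanism below, an action with few orbits of pairs and many orbits of triples, is known from the study of permutational wreath products \cite{BCK}.

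\begin{lemma}[Many independent spheres of quadratic area]\label{lem_two}
There are a finite two-dimensional complex $P$ and a $\pi_1(P)$--invariant homomorphism $h$ from $\pi_2(P)$ to a free abelian group such that, for every $L \ge 1$, there are at least $2^L/L$ Lipschitz maps $\Sset^2\to P$ of area at most $CL^2$ with linearly independent images under $h$.
\end{lemma}

\begin{proof}
Indices are taken modulo $3$. Let $P$ be the complex of the presentation with generators $x_i,y_i,a_i$, for $i \in \{1,2,3\}$, and relators
\[
 [s_i,t_j],\qquad[a_i,a_j],\qquad[a_i,s_i],\qquad[a_i,s_{i+1}s_{i+2}]\qquad\text{for }i\ne j\text{ and }s,t\in\{x,y\}.
\]
Let $F$ be the free group on $x$ and $y$, and let $A_1,A_2,A_3$ be copies of $\Zset[F]$. We let $(q_1,q_2,q_3)\in F^3$ act on the basis of $A_i$ by $z\mapsto q_{i+1}zq_{i+2}^{-1}$, and we set $\Lambda=(A_1\oplus A_2\oplus A_3)\rtimes F^3$. We send $x_i$ and $y_i$ to the generators of the $i$th factor of $F^3$, and $a_i$ to the basis element $1$ of $A_i$. The relators are mapped to the identity, so that this defines a homomorphism $\pi_1(P)\to\Lambda$. By a mapping cylinder construction, it is induced by an inclusion of $P$ into an Eilenberg--MacLane complex $K=K(\Lambda,1)$.

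The projections $\Lambda\to A_i$ are crossed homomorphisms and define classes in $H^1(\Lambda;A_i)$. Let $T$ be the free abelian group on the conjugacy classes of $F$, with the trivial action. The homomorphism $A_1\otimes A_2\otimes A_3\to T$ that sends $z_1\otimes z_2\otimes z_3$ to the class of $z_1z_2z_3$ is $\Lambda$--invariant. Applied to the cup product of the three classes, it gives a class $\omega\in H^3(K;T)$. Since $H^3(P;T)=0$, we can fix a lift of $\omega$ to $H^3(K,P;T)$. We define $h$ as the composition
\[
 \pi_2(P)\simeq\pi_3(K,P)\to H_3(K,P)\to T
\]
of the Hurewicz homomorphism with the evaluation of this lift. It is invariant under $\pi_1(P)$.

Let $w$ be a positive word of length $L$ in $x$ and $y$, let $w_i$ be the same word in $x_i$ and $y_i$, and let $c_w=w_1a_3w_1^{-1}$. The generator $a_1$ commutes with each letter of $c_w$, so that $[a_1,c_w]$ bounds a disc with at most $CL$ cells. By at most $L^2$ commutations, $w_2w_1$ becomes the word $w(x_1x_2,y_1y_2)$, whose $L$ blocks commute with $a_3$. Hence $c_w$ is transformed into $w_2^{-1}a_3w_2$ by at most $CL^2$ relators. Since $a_2$ commutes with each letter of the latter word, $[a_2,c_w]$ bounds a disc with at most $CL^2$ cells.

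Together with the relator $[a_1,a_2]$, these discs define a map from the $2$--skeleton of $\Tset^3$ to $P$ that sends the three circles to $a_1$, $a_2$ and $c_w$. Its composition with the attaching map of the $3$--cell is a Lipschitz map $f_w:\Sset^2\to P$ of area at most $CL^2$. The map on the $2$--skeleton extends to a map $\Tset^3\to K$, and $h(f_w)$ is, up to sign, the value of $\omega$ on this torus. The three circles are sent to the basis elements $1\in A_1$, $1\in A_2$ and $w\in A_3$, which act trivially on the coefficients. The three classes of degree one pull back thus to the coordinate classes of $\Tset^3$, multiplied by these basis elements. Therefore $h(f_w)$ is, up to sign, the conjugacy class of $w$. Positive words are conjugate only if they are cyclic permutations of each other, so that at least $2^L/L$ distinct classes are obtained.
\end{proof}

\subsection{Proof of the theorem}

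\begin{proof}[Proof of theorem~\ref{thm_sharp} \textup{(b)}]
When $m\ge3$, the bound on $\#\F$ is given by \S\ref{sec_whitehead}, with $\Gamma$ a free group of rank two.

When $m=2$, we approximate the maps $\iota\circ f_w$ of lemma~\ref{lem_two}, uniformly and in $W^{1,2}$, by smooth maps $f$ of area at most $CL^2$. Let $\phi$ be a conformal diffeomorphism from the round sphere to $\Sset^2$ endowed with the metric $f^*g_\N+\delta g_{\Sset^2}$, which we take to preserve the orientation. The integral $\int_{\Sset^2}\abs{D(f\circ\phi)}^2$ is at most the area of this metric, and hence at most $CL^2$ when $\delta>0$ is small. By \eqref{eq_gap_sobolev}, the class of $\iota\circ f_w$ contains a map with gap potential at most $CL^2$. As in the proof of theorem~\ref{thm_group}, $\#\F\ge2^L/L$ as soon as $CL^2\le\lambda$.

For the length of the decomposition, let $P=\Sset^1\vee\Sset^m$. Its universal covering is a line with a sphere attached at each integer, and $\pi_m(P)$ is the group of finitely supported functions $\Zset\to\Zset$, on which $\pi_1(P)$ acts by translation. Let $D$ be an integer larger than the diameters of the supports of the classes of the maps in $r\circ\F$. We choose $q$ disjoint balls in $\Sset^m$, and we define a map to the covering that equals $0$ outside them. On an annulus of radii $R_1<R_2$ in the $i$th ball, it goes along the line from $0$ to $iD$ as an affine function of the logarithm of the radius. On the inner ball, it is a rescaling of a fixed map that covers once the sphere attached at $iD$. The annulus contributes at most $C(iD)^m(\ln(R_2/R_1))^{1-m}$ to the $m$--energy, which is less than $1$ when $R_1$ is small (compare \cite[theorem 1.2]{VS}). The gap potential of the resulting map is thus at most $Cq$, independently of $D$. A translate of the support of a class in $r\circ\F$ contains at most one of the points $iD$. Hence at least $q$ elements of $\F$ are needed, and we take $q=\lfloor\lambda/C\rfloor$.
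\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_sharp} \textup{(c)}]
When $m=2$, this follows from (b). When $m\ge3$, we use the construction of \S\ref{sec_whitehead} with $P_\Gamma=\Tset^{m-1}\vee\Sset^1\vee\Sset^1$. Then $\Gamma$ is the free product of $\Zset^{m-1}$ and of a free group $F$ of rank two. The map $u_E$ of \S\ref{sec_hypersurface} represents $\beta_E=\sum_{e\in E}e\beta$. If $a\in F$ is a positive word of length $L$, the class $[\alpha,a\beta_E]$ has a representative with Lipschitz constant at most $CL$, and by bilinearity
\begin{equation}\label{eq_blocks}
 h([\alpha,a\beta_E])=\sum_{e\in E}ae.
\end{equation}
We take $L=\lfloor c\lambda^{1/m}\rfloor$, with $c$ so small that these maps have gap potential at most $\lambda$.

By (iii), there is an integer $q$ such that, for all large $\lambda$, the subspace $V\subset\mathbb{Q}[\Gamma]$ spanned by $h(r\circ\F^{\lambda/q})$ has dimension at most $\exp(C(\lambda/q)^{1/m})<2^L$. For each of the $2^L$ words $a$, consider the subspace spanned by the elements $ae$ with $e\in\{1,\dotsc,L\}^{m-1}$. The sum of these subspaces is direct, so that one of them meets $V$ only at $0$. For the corresponding word $a$, the $2^{L^{m-1}}$ vectors \eqref{eq_blocks} are distinct modulo $V$.

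In a decomposition given by (i), one has $h(r\circ f_i)\in V$ for every $i\ge q$. Each of these vectors is therefore congruent modulo $V$ to a signed sum of at most $q$ elements of $h(r\circ\F^\lambda)$. Hence $(2\,\#\F^\lambda+1)^q\ge2^{L^{m-1}}$, which is the desired estimate.
\end{proof}

\section{Further problems}

The generators given by theorem~\ref{thm_main} (iii) come without a bound on the length of the decompositions, and the proof of theorem~\ref{thm_sharp} (c) relies on the condition $f_i\in\F^{\lambda/i}$. The following question is thus not settled by our results.

\begin{openproblem}
Let $\M=\Sset^m$ with $m\ge3$. Is there a set of at most $\exp(C\lambda^{1/m})$ maps such that every $f$ with $\gap(f)\le\lambda$ has a free homotopy decomposition into at most $C\lambda$ of them?
\end{openproblem}

We have not tried to optimize the power $\kappa$, which matters when the fundamental group has polynomial growth.

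\begin{openproblem}
Among the targets whose fundamental group has polynomial growth of a given degree, what is the largest power of $\lambda$ that can be needed to bound the number of generators of $\{f\in\Cont(\Sset^m,\N) : \gap(f)\le\lambda\}$?
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{BCK} L. Bartholdi, Y. de Cornulier and D. H. Kochloukova, \emph{Homological finiteness properties of wreath products}, Q. J. Math. \textbf{66} (2015), 437--457.

\bibitem{BS} M. \v{S}. Birman and M. Z. Solomjak, \emph{Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. \textbf{73} (1967), 331--355.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Lifting, degree, and distributional Jacobian revisited}, Comm. Pure Appl. Math. \textbf{58} (2005), 529--551.

\bibitem{BBN} J. Bourgain, H. Brezis and H.-M. Nguyen, \emph{A new estimate for the topological degree}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 787--791.

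\bibitem{BVS} B. Bulanyi and J. Van Schaftingen, \emph{Singular extension of critical Sobolev mappings under an exponential weak-type estimate}, J. Funct. Anal.; arXiv:2309.12874.

\bibitem{CDPX} A. Cohen, R. DeVore, P. Petrushev and H. Xu, \emph{Nonlinear approximation and the space $BV(\Rset^2)$}, Amer. J. Math. \textbf{121} (1999), 587--628.

\bibitem{CR} P. Cranford and P. Rowley, \emph{Finding bounded simplicial sets with finite homology}, arXiv:2112.12230.

\bibitem{DK} F. Duzaar and E. Kuwert, \emph{Minimization of conformally invariant energies in homotopy classes}, Calc. Var. Partial Differential Equations \textbf{6} (1998), 285--313.

\bibitem{GG} A. W. Goodman and R. E. Goodman, \emph{A circle covering theorem}, Amer. Math. Monthly \textbf{52} (1945), 494--498.

\bibitem{GromovGrowth} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--73.

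\bibitem{Gromov} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Progress in Mathematics, vol. 152, Birkh\"auser, Boston, 1999.

\bibitem{HR} R. Hardt and T. Rivi\`ere, \emph{Connecting rational homotopy type singularities}, Acta Math. \textbf{200} (2008), 15--83.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{Kuwert} E. Kuwert, \emph{A compactness result for loops with an $H^{1/2}$-bound}, J. Reine Angew. Math. \textbf{505} (1998), 1--22.

\bibitem{MW} F. Manin and S. Weinberger, \emph{Integral and rational mapping classes}, Duke Math. J. \textbf{169} (2020), 1943--1969.

\bibitem{Muller} T. M\"uller, \emph{Compactness for maps minimizing the $n$-energy under a free boundary constraint}, Manuscripta Math. \textbf{103} (2000), 513--540.

\bibitem{Nguyen2006} H.-M. Nguyen, \emph{Some new characterizations of Sobolev spaces}, J. Funct. Anal. \textbf{237} (2006), 689--720.

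\bibitem{PS} W. Park and A. Schikorra, \emph{Quantitative estimates for fractional Sobolev mappings in rational homotopy groups}, arXiv:2207.04207.

\bibitem{Riviere} T. Rivi\`ere, \emph{Minimizing fibrations and $p$-harmonic maps in homotopy classes from $\Sset^3$ into $\Sset^2$}, Comm. Anal. Geom. \textbf{6} (1998), 427--483.

\bibitem{SVS} A. Schikorra and J. Van Schaftingen, \emph{An estimate of the Hopf degree of fractional Sobolev mappings}, Proc. Amer. Math. Soc. \textbf{148} (2020), 2877--2891.

\bibitem{Serre} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es. Applications}, Ann. of Math. (2) \textbf{54} (1951), 425--505.

\bibitem{Stallings} J. Stallings, \emph{A finitely presented group whose 3-dimensional integral homology is not finitely generated}, Amer. J. Math. \textbf{85} (1963), 541--543.

\bibitem{VS} J. Van Schaftingen, \emph{Estimates by gap potentials of free homotopy decompositions of critical Sobolev maps}, Adv. Nonlinear Anal. \textbf{9} (2020), 1214--1250; statements are numbered as in arXiv:1811.01706.

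\end{thebibliography}

\end{document}
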